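\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\db}{\bar\partial}
\newcommand{\sd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}

\title[Matrix Dirac operators]{Matrix Dirac operators for coadjoint orbits and projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 58J52, 32W05, 46L87}
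\keywords{Dirac operator, coadjoint orbit, matrix algebra, Koszul complex, analytic torsion}

\begin{abstract}
A Hermitian holomorphic vector bundle on a projective variety determines, for each $k\geq1$, a finite complex of spaces of matrices, built from products of holomorphic sections and their $L^2$ inner products. We prove that for large $k$ the Dirac operator of this complex has the same zero modes as the Dolbeault--Dirac operator of the Fubini--Study metric, and that the two Green operators differ in norm by $O(k^{-1/2})$. Under a semipositivity hypothesis the constant depends only on the dimension of the variety, which may have any degree and any singularities. In particular we obtain equivariant matrix approximations, with no fermion doubling, to the K\"ahler Dirac operator of every integral coadjoint orbit.

For smooth varieties we also show that the ratios of determinants converge. This expresses the Ray--Singer holomorphic torsion invariant of flat bundles as a limit of finite determinants.
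\end{abstract}

\maketitle

\section*{Introduction}

Rieffel constructed in \cite{R09} the $\mathrm{spin}^c$ Dirac operators for the K\"ahler metric of a coadjoint orbit. His aim was to make sense of the claim, common in high-energy physics, that such operators are limits of Dirac operators on matrices. For the purposes of field theory one wants a good deal from such an approximation. The matrix operators should have a chirality grading and the correct zero modes. They should have no spurious low eigenvalues, that is, no ``fermion doubling''. Their inverses should converge, with an error that can be estimated. Their determinants should converge as well.

On the sphere and on projective spaces there are matrix Dirac operators that can be diagonalized explicitly \cite{GKP,DHMO}. For general orbits, Rieffel later defined matrix Dirac operators and proved that the associated quantum metric spaces converge \cite{R23}. As he points out there, the limit metric comes from the Killing form, so that it is in general not the K\"ahler metric, and convergence of the operators themselves is not obtained. On polarized K\"ahler manifolds there are matrix approximations to Laplacians on functions and on sections of bundles \cite{DV,KMS,AIK}. The closest of these to our work is that of Keller, Meyer and Seyyedali \cite{KMS}, who prove convergence of each eigenvalue and eigenspace of the Bochner Laplacian on the endomorphisms of a simple bundle.

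We will show that all of the requirements listed above can be met by one algebraic construction, which needs no homogeneity. Let $X\subset\bP(V)$ be a projective manifold of dimension $n$, let $L$ be the hyperplane bundle, and let $E$ be a Hermitian holomorphic bundle. The simplest case of the construction is the Koszul complex
\[
C^q=\Lambda^{q+1}V\otimes H^0(X,E\otimes L^{q+1}),\qquad
d=(q+1)\sum_i (e_i\wedge{})\otimes z_i ,
\]
with its $L^2$ inner products. It is the first member of a sequence of complexes $C_k$, each of which has a Dirac operator $D_k=d+d^*$. Let $D=\db+\db^*$ be the Dirac operator on $E$-valued $(0,q)$-forms. Our main result, Theorem~\ref{main}, compares their inverses by means of a Toeplitz map $T$. When $E\otimes K_X^{-1}$ is Nakano semipositive it gives, for every $k\geq1$,
\[
\|D_k^{-1}-TD^{-1}T^*\|\leq\frac{30(n+1)^2}{\sqrt k},\qquad
\|T^*D_k^{-1}T-D^{-1}\|\leq\frac{30(n+1)^2}{\sqrt k}.
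\]
For general $E$ there is one further explicit factor. The exponent of $k$ is sharp. The bound does not involve the curvature, injectivity radius, degree or codimension of $X$, and it holds for singular $X$. Since it does not involve the codimension, one can also keep $k=1$ and replace $L$ by its powers. In this way the Koszul complexes recover the Dirac spectrum of any K\"ahler metric in the class of $L$.

Theorem~\ref{tors} concerns determinants. For two bundles with the same Chern character, the ratio of the torsions of the finite complexes converges to the ratio of the Ray--Singer analytic torsions \cite{RS}, up to a local factor. That factor is absent on curves, and it is absent for flat unitary bundles in every dimension. The two theorems are holomorphic counterparts of the Dodziuk--Patodi theorem on combinatorial Laplacians \cite{DP} and of M\"uller's approximation of analytic torsion \cite{Mu}. A projective embedding takes the place of a triangulation.

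The algebra that we use is classical. Computing cohomology by such complexes goes back to Serre \cite{Se} (see also \cite{Gr}), and $C_k$ comes from the resolution of the $k$-th power of the maximal ideal of a polynomial ring \cite{BE}. Arveson \cite{Ar} studied $d+d^*$ for Koszul complexes as a Dirac operator. The combination of Koszul complexes with $L^2$ estimates is due to H\"ormander \cite{Ho} and Skoda \cite{Sk}. The new point is that, with the right normalizations, the constants in this method cancel almost exactly, so that it controls the spectrum as well as the cohomology. For the determinants we rely in addition on theorems of Bismut, Gillet and Soul\'e \cite{BGS} and of Finski \cite{Fi}.

Section~\ref{s1} defines the complexes. In Section~\ref{s2} we make the necessary pointwise calculations on projective space, and in Section~\ref{s3} we collect the $L^2$ estimates. Section~\ref{s4} contains the central argument, from which the main theorem is deduced in Section~\ref{s5}. Section~\ref{s6} treats coadjoint orbits and general K\"ahler metrics, and Section~\ref{s7} treats determinants.

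\section{The matrix Dirac operators}
\label{s1}

Let $V$ be a Hilbert space with orthonormal basis $e_0,\dots,e_N$, and let $\bP$ be the space of lines in $V$. The coordinates $z_i$ are sections of $L=\mathcal O(1)$. We use the K\"ahler form $\omega=i\Theta(L)$. Thus at $[e_0]$, in the coordinates $\zeta_j=z_j/z_0$, we have $\omega=i\sum d\zeta_j\wedge d\bar\zeta_j$, and the $d\bar\zeta_j$ are orthonormal.

Let $X\subset\bP$ be an irreducible subvariety of dimension $n\geq1$, and let $M$ be its regular part, with the metric $\omega$. Let $F$ be a holomorphic vector bundle on $X$ with a continuous Hermitian metric that is smooth on $M$. We assume that for some $\kappa\geq0$
\begin{equation}
\label{curv}
i\Theta(F)\geq-\kappa\,\omega\otimes I_F\quad\text{on $M$, in the sense of Nakano,}
\end{equation}
and we set $E=K_M\otimes F$. When $X$ is smooth, every Hermitian holomorphic bundle $E$ is of this form for some $\kappa$.

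Let $\Omega^q$ be the Hilbert space of square-integrable $E$-valued $(0,q)$-forms on $M$, and let $\Omega=\bigoplus\Omega^q$. We always give $\db$ its maximal domain. The Dolbeault--Dirac operator is the self-adjoint operator $D=\db+\db^*$ on $\Omega$. Let $H_m$ be the space of square-integrable holomorphic sections of $E\otimes L^m$ over $M$. It is finite-dimensional, because square-integrable holomorphic $n$-forms extend to a resolution of $X$.

Now consider the algebra $SV\otimes\Lambda V$, with commuting generators $x_0,\dots,x_N$ and anticommuting generators $\xi_0,\dots,\xi_N$. In its Fock inner product the monomials $x^\alpha\xi_J$ are orthogonal, with squared norms $\alpha!$. Set
\[
c_i=\partial/\partial\xi_i,\qquad R=\sum_i x_ic_i .
\]
Then $R^2=0$, and $RR^*+R^*R$ is multiplication by the total degree. Fix $k\geq1$, and let
\[
W^q=\ker R\cap(S^kV\otimes\Lambda^qV),
\]
equipped with the Fock inner product \emph{divided by} $(k-1)!\,(k+q)$. This space is $0$ for $q>N$. Since $c_i$ anticommutes with $R$, it carries $W^{q+1}$ into $W^q$. Let $\theta_i:W^q\to W^{q+1}$ be its adjoint. The $\theta_i$ anticommute.

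\begin{definition}
\label{def}
The complex $C_k=\bigoplus C_k^q$ is given by
\[
C_k^q=W^q\otimes H_{k+q},\qquad d=-(k+q)\sum_i\theta_i\otimes z_i\quad\text{on }C_k^q .
\]
The \emph{matrix Dirac operator} is $D_k=d+d^*$.
\end{definition}

Thus $C_k^q$ is a space of rectangular matrices, and a module over $\End(H_{k+q})$. The operator $D_k$ anticommutes with the chirality operator $(-1)^q$. It commutes with any group of unitary operators on $V$ that preserves $X$ and acts compatibly on $E$. No derivatives enter into its definition.

For $k=1$ the map $R$ is unitary from $\Lambda^{q+1}V$ onto $W^q$, and it turns $\theta_i$ into multiplication by $-\xi_i$. So $C_1$ is the Koszul complex of the introduction.

\section{A homogeneous resolution on projective space}
\label{s2}

Let $\cF^q=W^q\otimes L^{k+q}$, a Hermitian bundle on $\bP$. The formula for $d$ defines holomorphic bundle maps $\sd:\cF^q\to\cF^{q+1}$, which are equivariant for $U(V)$. So we can calculate at the point $[e_0]$, where $\sd=-(k+q)\theta_0$. Define the \emph{weight} of a monomial to be its total degree in the $x_i$ and $\xi_i$ with $i\geq1$. Let $Z^q\subset\cF^q$ be the kernel of $\sd$, a holomorphic subbundle.

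\begin{lemma}
\label{fiber}
The complex $\cF$ is exact in positive degrees, and $Z^0$ is spanned at $[e_0]$ by $x_0^k$. All weights in $W^q$ are at least $q$. The elements
\[
w_J=x_0^{k-1}R(\xi_0\xi_J),\qquad J\subset\{1,\dots,N\},\ |J|=q,
\]
form an orthonormal basis for the part of weight $q$, and they lie in $Z^q$. On the part of $Z^{q+1}$ of weight $\nu$ we have $\sd\sd^*=(k+q)\nu$.
\end{lemma}

\begin{proof}
Write $R=x_0c_0+R'$. An element $A+\xi_0B$, with $A$ and $B$ free of $\xi_0$, is killed by $R$ exactly when $x_0B=-R'A$. So the elements of $W^q$ of weight $\nu=j+q$ are the
\[
w(a)=x_0^{k-j}a-\xi_0x_0^{k-j-1}R'a,\qquad 0\leq j\leq k,
\]
where $a$ has bidegree $(j,q)$ in the variables of positive index. If $j=k$ we require $R'a=0$ and omit the second term. We have $c_0w(a)=-w(R'a)$, and the squared Fock norm of $w(a)$ is
\[
(k-j)!\,\|a\|^2+(k-j-1)!\,\|R'a\|^2 .
\]
In weight $\nu>0$ the relation $R'R'^*+R'^*R'=\nu$ shows that $R'$ is exact, and that $\|R'a\|^2=\nu\|a\|^2$ for $a\perp\ker R'$. Hence $c_0$ is exact in positive weights, and so is $\theta_0$. The part of weight $0$ is $\bC x_0^k$.

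The formula for the norm shows that $w(a)\perp\ker c_0$ exactly when $a\perp\ker R'$. For such $a$ the ratio of the squared Fock norms of $c_0w(a)$ and $w(a)$ is $\nu/(k-j+\nu)=\nu/(k+q)$. With our normalization it becomes $\nu/(k+q-1)$. Replacing $q$ by $q+1$, we find that $\theta_0c_0=\nu/(k+q)$ on $Z^{q+1}=(\ker c_0)^\perp$. This is the last assertion. Finally, $w_J=w(\xi_J)$ has squared Fock norm $k!+(k-1)!\,q$, the $w_J$ are mutually orthogonal, and $\xi_J\perp\ker R'$ when $q>0$.
\end{proof}

For $v\in V$ write $x(v)=\sum v_ix_i$ and $\xi(v)=\sum v_i\xi_i$. A tangent vector at $[z]$ is a linear map $t:\bC z\to V/\bC z$. The formula
\[
t_1\wedge\dots\wedge t_q\longmapsto x(z)^{k-1}R\big(\xi(z)\xi(t_1z)\cdots\xi(t_qz)\big)
\]
is homogeneous of degree $k+q$ in $z$, and so it defines an equivariant holomorphic bundle map $\Lambda^qT\bP\to\cF^q$. By Lemma~\ref{fiber} this map is isometric, with range in $Z^q$. For $q=0$ we use it to identify $Z^0$ with the trivial Hermitian line bundle. We thus have an exact sequence
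\begin{equation}
\label{res}
0\to\mathcal O\to\cF^0\to\cF^1\to\dots\to\cF^N\to0 .
\end{equation}

Over $M$ the metric gives a parallel identification of $\Lambda^{0,q}T^*M$ with $\Lambda^qTM$, which is a holomorphic subbundle of $\Lambda^qT\bP$. On composing, we obtain an isometric bundle map
\[
\iota:\Lambda^{0,q}T^*M\otimes E\to\cF^q\otimes E
\]
with the properties
\begin{equation}
\label{iota}
\sd\iota=0,\qquad |\db(\iota\beta)|=|\nabla^{0,1}\beta| .
\end{equation}
The second fundamental form of $M$ does not appear here, because the inclusion of $TM$ is holomorphic. We call $\sigma=\iota^*$ the \emph{symbol map}.

Let $\Pi$ be the orthogonal projection of $\cF^q$ onto $Z^q$, and set
\[
h=\sd^*(\sd\sd^*)^{-1}:Z^{q+1}\to\cF^q,\qquad b=\db h .
\]
Then $\sd h=1$ and $h\sd=1-\Pi$. It follows that $b$ is a $\db$-closed $(0,1)$-form with values in $\Hom(Z^{q+1},Z^q)$. On bundle-valued forms we let bundle maps act on the bundle factor, so that $\sd$ commutes with $\db$. We let $b$ act by exterior multiplication from the left, so that it anticommutes with $\db$. The objects $\sd,\sd^*,\Pi,h,b$ are smooth on all of $\bP$. They therefore preserve the maximal domain of $\db$ on $M$.

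\begin{lemma}
\label{point}
Let $u$ be a $(0,p)$-form on $M$ with values in $\cF^{q+1}\otimes E$. Then
\begin{equation}
\label{p1}
|(\db\sd^*)\wedge u|^2\leq(p+1)\min(q+1,n)(k+q)(k+q+1)\,|u|^2 .
\end{equation}
If $u$ has values in $Z^{q+1}\otimes E$, then
\begin{equation}
\label{p2}
|hu|^2\leq\frac{|u|^2}{(q+1)(k+q)},\qquad
|bu|^2\leq\frac{(p+1)(k+q+1)}{(q+1)(k+q)}\,|u|^2 .
\end{equation}
On sections of $\cF^q\otimes E$ we have
\begin{equation}
\label{p3}
b^q\Pi=\varepsilon_q\sigma,\qquad\text{where }\varepsilon_q=(-1)^{q(q+1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the point is $[e_0]$ and that $M$ is tangent there to the first $n$ coordinate directions. Since $\sd^*=-(k+q)\sum c_i\bar z_i/|z|^2$, at this point
\[
\db\sd^*=-(k+q)\sum_{i=1}^nd\bar\zeta_i\otimes c_i .
\]
For $p$-forms $u_i$ the Cauchy--Schwarz inequality gives $|\sum d\bar\zeta_i\wedge u_i|^2\leq(p+1)\sum|u_i|^2$. In the Fock norm, $\sum_{i=1}^n\|c_iw\|^2\leq\min(q+1,n)\|w\|^2$ for $w\in W^{q+1}$. Our normalization adds the factor $(k+q+1)/(k+q)$. This proves \eqref{p1}.

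Since $\Pi b=b$ and $\Pi\sd^*=0$, we have
\[
b=\Pi\,(\db\sd^*)(\sd\sd^*)^{-1}.
\]
By Lemma~\ref{fiber}, $\sd\sd^*\geq(k+q)(q+1)$ on $Z^{q+1}$. This gives \eqref{p2}.

The last formula also shows that $b$ lowers the weight by one. As $Z^0$ has weight $0$, the map $b^q$ kills all weights in $Z^q$ other than $q$, as does $\sigma$. For $i\geq1$ we have $c_iw_J=x_0^{k-1}R(\xi_0c_i\xi_J)$, and so $bw_J=-|J|^{-1}\sum_{i=1}^nd\bar\zeta_i\otimes c_iw_J$. Iterating, we find for $J=\{j_1<\dots<j_q\}$ that
\[
b^qw_J=(-1)^qd\bar\zeta_{j_q}\wedge\dots\wedge d\bar\zeta_{j_1}\big|_M=\varepsilon_q\sigma w_J .\qedhere
\]
\end{proof}

\begin{proposition}
\label{chain}
The map $\sigma:C_k\to\Omega$ is a contraction with range in $\Dom\db$, and $\db\sigma=\sigma d$.
\end{proposition}

\begin{proof}
Let $f\in C_k^q$. Applying $\db$ to $h\,df=f-\Pi f$ gives $b\,df=-\db\Pi f$. Applying $b^q$ then gives $\varepsilon_{q+1}\sigma df=(-1)^{q+1}\varepsilon_q\db\sigma f$. But $\varepsilon_{q+1}=(-1)^{q+1}\varepsilon_q$.
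\end{proof}

We remark that for $k=1$, with $\phi_i=\bar z_i/|z|^2$, the symbol of $\xi_{i_0}\cdots\xi_{i_q}\otimes s$ is
\[
s\sum_j(-1)^j\phi_{i_j}\,\db\phi_{i_0}\wedge\dots\wedge\widehat{\db\phi_{i_j}}\wedge\dots\wedge\db\phi_{i_q}.
\]
This is the formula for a Whitney form, with $\sum z_i\phi_i=1$ as the partition of unity. It explains the analogy with \cite{DP}.

\section{The $L^2$ estimates}
\label{s3}

From now on we assume that $k\geq2n\kappa$, and we set
\[
\rho=k/(k-\kappa),\qquad r=1+n/k .
\]
By Bernoulli's inequality $1\leq\rho\leq\rho^n\leq2$.

Let $\cA^{p,q}$ be the Hilbert space of square-integrable $(0,p)$-forms on $M$ with values in $\cF^q\otimes E$. Let $P$ be the orthogonal projection onto the kernel of $\db$ in it. Thus $P\cA^{0,q}=C_k^q$.

The manifold $M$ carries some complete K\"ahler metric, since it is Zariski open in a projective resolution of $X$. So Demailly's form of H\"ormander's theorem applies to it (th\'eor\`eme 4.1 of \cite{De}). By \eqref{curv} the curvature operator of $F\otimes L^{k+q}$ on $(n,p)$-forms is at least $p(k+q-\kappa)\geq p(k+q)/\rho$. The theorem then says that for $p\geq1$ every $\db$-closed element of $\cA^{p,q}$ is $\db$-exact, and that
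\begin{equation}
\label{horm}
\|(1-P)w\|^2\leq\frac{\rho}{p(k+q)}\,\|\db w\|^2\qquad\text{for }w\in\cA^{p-1,q}\cap\Dom\db .
\end{equation}

The norm of $\sd$ is of order $k$. Its off-diagonal part is much smaller.

\begin{lemma}
\label{comm}
On $\cA^{p,q}$ we have $\|P\sd(1-P)\|^2\leq\rho\min(q+1,n)(k+q+1)$.
\end{lemma}

\begin{proof}
We estimate the adjoint. If $u\in\cA^{p,q+1}$ is $\db$-closed, then $\db(\sd^*u)=(\db\sd^*)\wedge u$. Now use \eqref{p1}, and \eqref{horm} with $p+1$ in place of $p$. The factor $(p+1)(k+q)$ cancels.
\end{proof}

For $\beta\in\Dom D$ set $\cE(\beta)=(\|D\beta\|^2+n\kappa\|\beta\|^2)^{1/2}$.

\begin{lemma}
\label{boch}
For $\beta\in\Dom D$ we have $\|\nabla^{0,1}\beta\|\leq\cE(\beta)$.
\end{lemma}

\begin{proof}
View $\beta$ as an $F$-valued $(n,*)$-form. For smooth forms of compact support the Bochner--Kodaira formula reads
\[
\|D\beta\|^2=\|\nabla^{0,1}\beta\|^2+\langle[i\Theta(F),\Lambda]\beta,\beta\rangle ,
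\]
and the last term is at least $-n\kappa\|\beta\|^2$. For a complete K\"ahler metric these forms are a core for $D$. So the lemma holds for any complete K\"ahler metric satisfying \eqref{curv}, and in particular when $X$ is smooth.

In general let $\hat\omega$ be a complete K\"ahler metric on $M$, and let $\omega_\eta=\omega+\eta\hat\omega$ for $\eta>0$. These metrics are complete and satisfy \eqref{curv}. On $(n,*)$-forms the integrand of $\|\cdot\|_\eta^2$ increases to that of $\|\cdot\|^2$ as $\eta$ decreases to $0$ \cite{De}. Fix a real $t$ with $t^2>n\kappa$, and let $\beta_\eta=(D_\eta-it)^{-1}(D-it)\beta$. Then
\begin{equation}
\label{approx}
\begin{aligned}
\|\nabla_\eta^{0,1}\beta_\eta\|_\eta^2+(t^2-n\kappa)\|\beta_\eta\|_\eta^2
&\leq\|D_\eta\beta_\eta\|_\eta^2+t^2\|\beta_\eta\|_\eta^2\\
&\leq\|D\beta\|^2+t^2\|\beta\|^2 .
\end{aligned}
\end{equation}
Along a sequence $\eta\to0$ the forms $\beta_\eta$, $\db\beta_\eta$ and $\db_\eta^*\beta_\eta$ converge weakly on compact sets, to elements $\beta'$, $\db\beta'$ and $\gamma$ of $\Omega$. Their $\eta$-inner products with any fixed $\varphi\in\Omega$ also converge, because the $\eta$-norms of $\varphi$ outside a large compact set are uniformly small. Hence $\langle\beta',\db\varphi\rangle=\langle\gamma,\varphi\rangle$ for all $\varphi\in\Dom\db$. So $\beta'\in\Dom D$ and $(D-it)\beta'=(D-it)\beta$, which forces $\beta'=\beta$. The metrics and connections converge smoothly on compact sets. The lemma now follows from \eqref{approx} by weak lower semicontinuity.
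\end{proof}

Define the \emph{Toeplitz map} by $T=P\iota:\Omega\to C_k$. It is a contraction, and $T^*$ is the restriction of $\sigma$ to $C_k$.

\begin{proposition}
\label{toep}
For $\beta\in\Omega^q\cap\Dom D$ we have
\[
\|\beta-\sigma T\beta\|\leq\sqrt{2/k}\;\cE(\beta),\qquad
\|dT\beta\|\leq2\sqrt{2(n+1)}\;\cE(\beta).
\]
\end{proposition}

\begin{proof}
Let $u=(1-P)\iota\beta$. By \eqref{iota}, \eqref{horm} and Lemma~\ref{boch} we have $\|u\|^2\leq\rho\,\cE(\beta)^2/(k+q)$. Now $\beta-\sigma T\beta=\sigma u$. Also $dT\beta=-P\sd u$, because $\sd\iota=0$ and $dT\beta$ is holomorphic. Apply Lemma~\ref{comm}.
\end{proof}

\section{Solving the matrix equation}
\label{s4}

We now show that a solution of a $\db$-equation produces a solution of the corresponding matrix equation whose norm is hardly larger. We pass through the double complex $\cA^{p,q}$ and back again. Each direction produces binomial coefficients, and they cancel.

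\begin{proposition}
\label{solve}
Let $m\geq0$. Let $g\in C_k^{m+1}$ and $\beta\in\Omega^m\cap\Dom\db$ satisfy $dg=0$ and $\db\beta=\sigma g$. Then there is an $f\in C_k^m$ such that $df=g$, the form $\sigma f-\beta$ is $\db$-exact, and
\[
\|f\|\leq\rho^nr\Big(\|\beta\|+\sqrt{(n+1)/k}\;\|g\|\Big).
\]
\end{proposition}

\begin{proof}
Throughout the proof $q$ stands for $m-p$. Forms of degree greater than $n$ are $0$. Set
\[
g_p=b^pg\in\cA^{p,q+1}\quad(0\leq p\leq m+1),\qquad
u_p=hg_p\in\cA^{p,q}\quad(0\leq p\leq m).
\]
Each $g_p$ is $\db$-closed and has values in $Z^{q+1}\otimes E$. So
\[
\sd u_p=g_p,\qquad\db u_p=g_{p+1}.
\]
By \eqref{p3} we have $g_{m+1}=\varepsilon_{m+1}\db\beta$, where $\beta$ is viewed in $\cA^{m,0}$ through $Z^0=\mathcal O$.

We define $v_p\in\cA^{p,q}$ with $\db v_p=0$ and $\sd v_p=g_p$ by descending induction. Start with $v_m=u_m-\varepsilon_{m+1}\beta$. Given $v_p$ with $p\geq1$, let $w_p\in\cA^{p-1,q}$ be the solution of $\db w_p=v_p$ with $Pw_p=0$, and set
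\[
v_{p-1}=u_{p-1}-\sd w_p .
\]
Then $\db v_{p-1}=g_p-\sd v_p=0$ and $\sd v_{p-1}=g_{p-1}$, as required. Put $f=v_0$. Then $f\in C_k^m$ and $df=g$.

Next we identify $\sigma f$. Let $y_p=v_p-u_p$, which has values in $Z^q\otimes E$. We have $y_0=\Pi f$ and $y_m=-\varepsilon_{m+1}\beta$. For $p\geq1$ we have $y_{p-1}=-\sd w_p$, so that $\db y_{p-1}=-g_p$ and $hy_{p-1}=\Pi w_p-w_p$. Applying $\db$ to the last equation gives $by_{p-1}-u_p=\db\Pi w_p-v_p$, that is,
\[
by_{p-1}=-y_p+\db\Pi w_p .
\]
Since $b$ anticommutes with $\db$, it follows that $b^my_0-(-1)^my_m$ is $\db$-exact in $\Omega^m$. By \eqref{p3} this form is $\varepsilon_m(\sigma f-\beta)$.

It remains to estimate $f$. Only $p\leq\min(m,n)$ matters. Multiplying the estimates \eqref{p2} for $b$ gives
\[
\|g_p\|^2\leq\binom{m+1}{p}^{-1}\frac{k+m+1}{k+q+1}\,\|g\|^2\leq r\binom{m+1}{p}^{-1}\|g\|^2 ,
\]
and so
\begin{equation}
\label{down}
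\|u_p\|^2\leq\frac{r}{(q+1)k}\binom{m+1}{p}^{-1}\|g\|^2 .
\end{equation}
In the other direction, $v_{p-1}=Pv_{p-1}=Pu_{p-1}-P\sd(1-P)w_p$. So \eqref{horm} and Lemma~\ref{comm} give
\[
\|v_{p-1}\|\leq\|u_{p-1}\|+\rho\left(\frac{(q+1)(k+q+1)}{p(k+q)}\right)^{1/2}\|v_p\| .
\]
On iterating we obtain
\[
\|f\|\leq A_m\|\beta\|+\sum_pA_p\|u_p\|,\qquad
A_p^2=\rho^{2p}\binom mp\frac{k+m}{k+q}.
\]
For $p\leq n$ we have $A_p^2\leq\rho^{2n}r\binom mp$. Since $\beta=0$ if $m>n$, the first term is at most $\rho^nr\|\beta\|$. Since $\binom mp/\binom{m+1}p=(q+1)/(m+1)$, equation \eqref{down} gives
\[
A_p\|u_p\|\leq\frac{\rho^nr}{\sqrt{(m+1)k}}\,\|g\| .
\]
There are $\min(m,n)+1$ such terms, and this number is at most $\sqrt{(m+1)(n+1)}$.
\end{proof}

We give cohomology groups their quotient norms.

\begin{corollary}
\label{cohom}
The map $\sigma$ induces an isomorphism from the cohomology of $C_k$ onto that of $\Omega$. The operator $\db$ has closed range. The isomorphism has norm at most $1$, and its inverse has norm at most $\rho^nr$.
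\end{corollary}

\begin{proof}
Proposition~\ref{solve} gives injectivity in positive degrees. In degree $0$, if $df=0$ then $f=\iota\sigma f$. The case $g=0$ of the proposition gives surjectivity and the bound for the inverse. So the range of the closed operator $\db$ has finite codimension in its kernel, and hence is closed.
\end{proof}

\begin{corollary}
\label{near}
In Proposition~\ref{solve} suppose that $\beta\in\Dom D$. Then the estimate for $f$ can be replaced by
\[
\|f-T\beta\|\leq\frac{2(n+1)r}{\sqrt k}\big(\|g\|+4\,\cE(\beta)\big).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{chain} we can apply Proposition~\ref{solve} to $g-dT\beta$ and $\beta-\sigma T\beta$. Let $f'$ be the solution, and put $f=T\beta+f'$. Then $df=g$ and $\sigma f-\beta$ is exact. By Proposition~\ref{toep},
\[
\|f'\|\leq\frac{2r}{\sqrt k}\Big(\sqrt2\,\cE(\beta)+\sqrt{n+1}\,\|g\|+2\sqrt2\,(n+1)\,\cE(\beta)\Big).
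\]
Since $n\geq1$, this implies the stated bound.
\end{proof}

\section{The convergence of the Dirac operators}
\label{s5}

For a closed operator $A$ with closed range we let $A^{-1}$ denote the bounded operator that inverts $A$ from its range to $(\ker A)^\perp$ and is $0$ on the orthogonal complement of the range. By the Hodge decomposition,
\[
D^{-1}=\db^{-1}+(\db^{-1})^*,\qquad D_k^{-1}=d^{-1}+(d^{-1})^*,\qquad\|\db^{-1}\|=\|D^{-1}\| .
\]

\begin{theorem}
\label{main}
Let $X\subset\bP$ be an irreducible variety of dimension $n\geq1$, let $E=K_M\otimes F$ with $F$ satisfying \eqref{curv}, and let $k\geq\max(1,2n\kappa)$. Set
\[
\delta=\frac{(n+1)(1+n/k)}{\sqrt k}\,\big(1+\sqrt{n\kappa}\,\|D^{-1}\|\big).
\]
Then the kernels of $D_k$ and $D$ have the same dimension in each degree, and
\[
\|D_k^{-1}-TD^{-1}T^*\|\leq30\,\delta,\qquad
\|T^*D_k^{-1}T-D^{-1}\|\leq30\,\delta .
\]
In particular, if $\kappa=0$ then both norms are at most $30(n+1)^2/\sqrt k$ for all $k\geq1$.
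\end{theorem}

\begin{proof}
The statement about kernels follows from Corollary~\ref{cohom}. For the rest we may work with homogeneous elements. Let $\Gamma=1+\sqrt{n\kappa}\,\|D^{-1}\|$. For $\gamma\in\Omega$, both $\db^{-1}\gamma$ and $(\db^{-1})^*\gamma$ lie in $\Dom D$, and $D$ sends them to orthogonal projections of $\gamma$. Hence
\begin{equation}
\label{energy}
\cE(\db^{-1}\gamma)\leq\Gamma\|\gamma\|,\qquad\cE((\db^{-1})^*\gamma)\leq\Gamma\|\gamma\| .
\end{equation}

Suppose first that $g$ is in the range of $d$. Let $\beta=\db^{-1}\sigma g$, so that $\db\beta=\sigma g$. Corollary~\ref{near} gives an $f$ with $df=g$ and $\|f-T\beta\|\leq10\delta\|g\|$. The projection of $f$ onto $(\ker d)^\perp$ is $d^{-1}g$. This projection fixes $T\beta$, because $T^*$ carries $\ker d$ into $\ker\db$, which is orthogonal to $\beta$. Thus
\[
\|d^{-1}g-T\db^{-1}T^*g\|\leq10\,\delta\,\|g\| .
\]

Suppose next that $g$ is orthogonal to the range of $d$, so that $d^{-1}g=0$. Given $u\in C_k$, let $\alpha=(\db^{-1})^*\sigma u$, which is $\db$-exact. Corollary~\ref{near}, applied to $0$ and $\alpha$, gives an $f$ with $df=0$, with $\sigma f$ exact, and with $\|f-T\alpha\|\leq8\delta\|u\|$. By Corollary~\ref{cohom} this $f$ is in the range of $d$, and so it is orthogonal to $g$. Therefore
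\[
|\langle T\db^{-1}T^*g,u\rangle|=|\langle g,T\alpha-f\rangle|\leq8\,\delta\,\|g\|\,\|u\| .
\]
Since $10^2+8^2<13^2$, the two cases together give
\begin{equation}
\label{e1}
\|d^{-1}-T\db^{-1}T^*\|\leq13\,\delta .
\end{equation}

Let $B=T^*T$. By Proposition~\ref{toep} and \eqref{energy}, both $(1-B)\db^{-1}$ and $(1-B)(\db^{-1})^*$ have norm at most $\delta$. So $\|\db^{-1}-B\db^{-1}B\|\leq2\delta$. With \eqref{e1} this gives
\begin{equation}
\label{e2}
\|T^*d^{-1}T-\db^{-1}\|\leq15\,\delta .
\end{equation}
The theorem follows on adding the adjoints.
\end{proof}

Letting $k\to\infty$, we see that $D^{-1}$ is compact. Fix a degree $q$. Let $\mu_1\leq\mu_2\leq\cdots$ be the non-zero singular values of $\db$ on $\Omega^q$, and let $\mu_1^{(k)}\leq\mu_2^{(k)}\leq\cdots$ be those of $d$ on $C_k^q$. We continue a finite list with $\infty$'s. As $q$ varies, the finite entries and their negatives are exactly the non-zero eigenvalues of $D$ and of $D_k$, with multiplicity.

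\begin{corollary}
\label{eigen}
In every degree, and for every $j$,
\[
\big|1/\mu_j^{(k)}-1/\mu_j\big|\leq15\,\delta .
\]
\end{corollary}

\begin{proof}
Multiplication by a contraction does not increase singular values, and a perturbation moves them by at most its norm. So \eqref{e1} gives one inequality and \eqref{e2} gives the other.
\end{proof}

This is the precise sense in which there is no fermion doubling. Every eigenvalue of $D_k$ that is small compared with $1/\delta$ is matched with an eigenvalue of $D$, and conversely.

The exponent of $k$ cannot be improved. Let $X$ be the line $z_2=0$ in $\bP^2$, let $E$ be trivial, and consider
\[
g=x_0^{k-1}R(\xi_0\xi_1\xi_2)\otimes z_0^{k+2}\in C_k^2 .
\]
At $[z]$ the mean weight of the first factor is $2+(k-1)(1-|z_0|^2/|z|^2)$. Its average over $X$ against $|z_0^{k+2}|^2$ is $2+(k-1)/(k+4)$. So Lemma~\ref{fiber} gives $\|d^*g\|^2\leq3(k+1)\|g\|^2$. There is no cohomology in degree $2$, and so $D_k^{-1}$ has norm at least $(3(k+1))^{-1/2}$ on $C_k^2$. But $T^*$ is $0$ there.

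The map $T$ also relates the algebras of functions and of matrices. For a smooth function $a$ on $\bP$, let $\pi_k(a)=PaP$ on $C_k$. It acts on the factor $H_{k+q}$ of $C_k^q$ as the Toeplitz operator of $a$, and so it lies in $\bigoplus_q\End(H_{k+q})$. Let $\|da\|$ be the supremum norm of the differential of $a|_M$.

\begin{proposition}
\label{alg}
We have
\[
\|\pi_k(a)T-Ta\|\leq\sqrt{2/k}\,\|da\|,\qquad\|[D_k,\pi_k(a)]\|\leq6\sqrt n\,\|da\| .
\]
\end{proposition}

\begin{proof}
By \eqref{horm} we have $\|(1-P)aP\|^2\leq\rho\|da\|^2/(k+q)$ on $\cA^{0,q}$, and the same holds for $\bar a$. Now $\pi_k(a)T-Ta=-Pa(1-P)\iota$, which gives the first estimate. Also $[d,\pi_k(a)]=-P\sd(1-P)aP$, which by Lemma~\ref{comm} has norm at most $2\sqrt{2n}\,\|da\|$. Taking adjoints gives the same bound for $[d^*,\pi_k(a)]$.
\end{proof}

\section{Coadjoint orbits and other K\"ahler metrics}
\label{s6}

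If a K\"ahler form is multiplied by $l$, then $D$ is replaced by an operator unitarily equivalent to $l^{-1/2}D$, and $\kappa$ is replaced by $\kappa/l$. The product $\sqrt\kappa\,\|D^{-1}\|$ does not change. Because Theorem~\ref{main} is uniform in the embedding, we can combine it with this rescaling.

Let $G$ be a compact connected semisimple Lie group, and let $G/K$ be the coadjoint orbit of $\mu_\diamond\neq0$, with the K\"ahler structure $(g_\diamond,J_\diamond,\omega_\diamond)$ of \cite{R09}. Let $n$ be its complex dimension. For a character $\chi$ of $K$, the spinor fields of \cite{R09} are the sections of $\Lambda T^{1,0}\otimes E_\chi$, where $E_\chi$ is a homogeneous line bundle. Its canonical connection is its Chern connection. So the spinor fields are the $E_\chi$-valued $(0,*)$-forms. Clifford multiplication is $i$ times the sum of the creation and annihilation operators. Evaluating in a frame $\{Y_j,J_\diamond Y_j\}$, one finds that the Dirac operator for the Levi--Civita connection is
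\[
D^\diamond=i\sqrt2\,(\db-\db^*).
\]
Multiplication by $i^q$ in degree $q$ identifies it with $\sqrt2\,D$, and we absorb this unitary into $T$.

Assume that $\mu_\diamond$ is integral. Then there is a homogeneous holomorphic line bundle $L$ with $i\Theta(L)=\omega_\diamond$. By the Borel--Weil theorem $\mathcal H_l=H^0(G/K,L^l)$ is an irreducible representation of $G$, and $L^l$ embeds $G/K$ in $\bP(\mathcal H_l^*)$. By invariance the induced K\"ahler form is exactly $l\omega_\diamond$. Let $D_{k,l}$ be $\sqrt{2l}$ times the operator $D_k$ for this embedding and for $E_\chi$. Let $\kappa$ be a constant for which \eqref{curv} holds with respect to $\omega_\diamond$. From Theorem~\ref{main} and Proposition~\ref{alg} we obtain:

\begin{theorem}
\label{orbit}
For every integral coadjoint orbit and every character $\chi$, the finite-dimensional operators $D_{k,l}$ commute with $G$ and anticommute with chirality. If $kl\geq2n\kappa$, then $D_{k,l}$ and $D^\diamond$ have isomorphic kernels as graded representations of $G$, and
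\[
\|D_{k,l}^{-1}-T(D^\diamond)^{-1}T^*\|\leq\frac{C}{\sqrt{kl}},\qquad
\|T^*D_{k,l}^{-1}T-(D^\diamond)^{-1}\|\leq\frac{C}{\sqrt{kl}},
\]
where $C=22(n+1)^2(1+\sqrt{2n\kappa}\,\|(D^\diamond)^{-1}\|)$. For a smooth function $a$, with Toeplitz operator $\pi(a)$,
\[
\|\pi(a)T-Ta\|\leq\sqrt{2/(kl)}\,\|da\|,\qquad\|[D_{k,l},\pi(a)]\|\leq9\sqrt n\,\|da\| .
\]
\end{theorem}

The Ricci curvature of $g_\diamond$ is positive. So we can take $\kappa=0$ for the canonical $\mathrm{spin}^c$ structure, where $E$ is trivial, and also for the spin structure when there is one, where $E=K_M^{1/2}$. For $k=1$ and trivial $\chi$, the spinors of degree $0$ form the full matrix algebra $\End(\mathcal H_l)$ used in \cite{R23}, and $\sigma$ is the Berezin covariant symbol.

Homogeneity is not needed for the limit $l\to\infty$.

\begin{corollary}
\label{kahler}
Let $M$ be a compact connected complex manifold, let $L$ be a positive Hermitian line bundle on it, and give $M$ the K\"ahler form $\omega=i\Theta(L)$. Let $E$ be a Hermitian holomorphic bundle, and let $\mu_j$ be the non-zero singular values of $\db$ in degree $q$. For large $l$, embed $M$ by an $L^2$-orthonormal basis of $H^0(M,L^l)$, and let $\mu_{j,l}$ be the non-zero singular values of $\sqrt l\,d$ in degree $q$ of the Koszul complex $C_1$. Then
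\[
\sup_{j,q}\big|1/\mu_{j,l}-1/\mu_j\big|=O(l^{-1/2}).
\]
\end{corollary}

\begin{proof}
Write the induced K\"ahler form as $l\omega_l$. By the Tian--Zelditch theorem \cite{Ti,Ze}, $\omega_l-\omega=O(1/l)$ in every $C^s$ norm. So \eqref{curv} holds for $\omega_l$ with $\kappa$ independent of $l$. The singular values of $\db^{-1}$ depend only on the norm on the range of $\db$ and the quotient norm modulo its kernel. Hence those for $\omega_l$ and for $\omega$ agree up to a factor $1+O(1/l)$, uniformly in $j$. Now apply Corollary~\ref{eigen} to $l\omega_l$ with $k=1$, which is allowed once $l\geq2n\kappa$.
\end{proof}

\section{Determinants and analytic torsion}
\label{s7}

In this section $X=M$ is smooth and the embedding is fixed. Set
\[
\tau(E)=\sum_q(-1)^{q+1}q\,\log\det{}'\big(D^2|_{\Omega^q}\big),
\]
where $\det'$ is the zeta-regularized product of the non-zero eigenvalues. Up to normalization this is the logarithm of the holomorphic analytic torsion of \cite{RS}. Define $\tau_k(E)$ by the same formula for $D_k$, with ordinary finite products.

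Convergence of the eigenvalues does not imply convergence of these quantities, since the large eigenvalues of $D_k$ contribute to $\tau_k$. We will use the resolution \eqref{res} to account for them. We need two known results.

The first concerns the line $\lambda(E)=\bigotimes_q(\det H^q(M,E))^{(-1)^q}$. Its squared Quillen norm is $e^{-\tau(E)}$ times its squared $L^2$ norm. An exact sequence of Hermitian holomorphic bundles gives a canonical element in the alternating product of their lines $\lambda$. By theorem 0.3 of part I of \cite{BGS}, the logarithm of the squared Quillen norm of this element is, up to a sign convention,
\begin{equation}
\label{bgs}
\int_M\operatorname{Td}(TM)\,\widetilde{\ch},
\end{equation}
where $\widetilde{\ch}$ is the Bott--Chern class of the sequence.

The second is theorem 1.1 of \cite{Fi}. It gives an asymptotic expansion to all orders,
\begin{equation}
\label{finski}
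\tau(E\otimes L^m)\sim\sum_{i\geq0}m^{n-i}\big(\alpha_i(E)\log m+\beta_i(E)\big)\qquad(m\to\infty),
\end{equation}
whose coefficients are integrals of locally defined densities. By theorem 2.7 and proposition 2.8 of \cite{Fi}, the series $\sum\alpha_i(E)m^{n-i}$ is, up to sign, the expansion in $m$ of the constant term at $t=0$ of $\sum_q(-1)^qq\operatorname{Tr}(e^{-tD^2}|_{\Omega^q})$ for the bundle $E\otimes L^m$. On a K\"ahler manifold this constant term is the integral of $\ch(E\otimes L^m)$ against a characteristic class of $M$ (see theorem 2.16 of part II of \cite{BGS}). So the $\alpha_i(E)$ depend on $E$ only through $\ch(E)$. We write
\[
\ell(E)=\beta_n(E)
\]
for the constant term of \eqref{finski}.

\begin{proposition}
\label{exact}
As $k\to\infty$,
\[
\tau_k(E)=\tau(E)-\sum_{q=0}^N(-1)^q(\dim W^q)\,\tau(E\otimes L^{k+q})+\gamma_k+O(1/k),
\]
where $\gamma_k$ depends on $E$ only through $\ch(E)$.
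\end{proposition}

\begin{proof}
Restrict \eqref{res} to $M$ and tensor it with $E$. The Bott--Chern class of the resulting sequence is the product of that of \eqref{res} with the Chern character form of $E$. Since \eqref{res} is equivariant, its Bott--Chern class is represented by a $U(V)$-invariant form on $\bP$. Such a form is a polynomial in $\omega$ with constant coefficients, and hence is closed. So the integral \eqref{bgs} depends on $E$ only through $\ch(E)$.

For $k>\kappa$ the bundles $\cF^q\otimes E$ have no higher cohomology, and so $\lambda(\cF^q\otimes E)=\det C_k^q$. Moreover $\tau(\cF^q\otimes E)=(\dim W^q)\,\tau(E\otimes L^{k+q})$. The alternating product of the lines $\det C_k^q$ is canonically the determinant line of the cohomology of $C_k$. Using bases of singular vectors for $d$, one sees that the squared norm on this product is $e^{-\tau_k(E)}$ times the squared norm coming from the cohomology of $C_k$.

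The canonical element for our exact sequence identifies this determinant line with $\lambda(E)$, up to sign, by means of the iterated connecting homomorphisms of the sequences $0\to Z^q\to\cF^q\to Z^{q+1}\to0$. In Dolbeault cohomology each connecting homomorphism is multiplication by $b$. So by \eqref{p3} the identification is the one induced by $\sigma$, up to sign. By Corollary~\ref{cohom} it is isometric up to a factor $1+O(1/k)$, since the dimension of the cohomology does not depend on $k$. Taking logarithms of squared Quillen norms gives the formula.
\end{proof}

\begin{theorem}
\label{tors}
Let $E_1$ and $E_2$ be Hermitian holomorphic bundles with the same Chern character on a projective manifold $M\subset\bP$. Then
\[
\lim_{k\to\infty}\big(\tau_k(E_1)-\tau_k(E_2)\big)=\big(\tau(E_1)-\ell(E_1)\big)-\big(\tau(E_2)-\ell(E_2)\big).
\]
The limit is exactly $\tau(E_1)-\tau(E_2)$ in each of the following cases:
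\begin{enumerate}
\item $M$ is a curve;
\item $E_1$ and $E_2$ are locally isomorphic as Hermitian holomorphic bundles, for example twists of one bundle by flat unitary bundles of equal rank.
\end{enumerate}
\end{theorem}

\begin{proof}
For a function $\varphi$ on the integers let
\[
\Lambda_k\varphi=\sum_{q=0}^N(-1)^q(\dim W^q)\,\varphi(k+q).
\]
Tensor \eqref{res} with $L^s$ and take Euler characteristics on $\bP$. This shows that $\Lambda_k\varphi=\varphi(0)$ for the polynomials $\varphi(m)=\binom{m+s+N}{N}$, and these span the polynomials of degree at most $N$. So $\Lambda_k\varphi$ is the value at $0$ of the polynomial that interpolates $\varphi$ at $k,\dots,k+N$. By Newton's formula, with $\Delta$ the forward difference operator,
\[
\Lambda_k\varphi=\sum_{i=0}^N\binom{-k}{i}(\Delta^i\varphi)(k).
\]
For $\varphi(m)=m^{-j}$ with $j\geq1$ we have $(\Delta^i\varphi)(k)=O(k^{-j-i})$, and so $\Lambda_k\varphi=O(k^{-j})$. If $\varphi(m)=O(m^{-N-1})$, then $\Lambda_k\varphi=O(1/k)$.

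Now let $\varphi(m)=\tau(E_1\otimes L^m)-\tau(E_2\otimes L^m)$. The logarithmic terms of \eqref{finski} cancel. So $\varphi$ is the sum of a polynomial of degree at most $n\leq N$ with constant term $\ell(E_1)-\ell(E_2)$, finitely many negative powers of $m$, and a remainder $O(m^{-N-1})$. Hence $\Lambda_k\varphi\to\ell(E_1)-\ell(E_2)$. The first assertion follows from Proposition~\ref{exact}.

In case (2) we have $\ell(E_1)=\ell(E_2)$ because $\ell$ is local. In case (1), theorem 1.3 of \cite{Fi} expresses $\beta_1$, for the K\"ahler form $\omega/2\pi$, in terms of the genus and of the rank and degree of the bundle. Rescaling the metric changes $\beta_1$ by a fixed multiple of $\alpha_1$. So again $\ell(E_1)=\ell(E_2)$.
\end{proof}

On a curve every unitary connection defines a holomorphic structure. So case (1) says that, within each topological sector, the ratios of the matrix fermion determinants converge to the zeta-regularized ones for all smooth gauge fields, with no counterterm. Case (2) includes the invariant for which Ray and Singer introduced holomorphic torsion.

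Some questions remain. We have not computed the local functional $\ell$ when $n\geq2$. We also make no claim that $D_k$ satisfies Connes' first-order condition or has a real structure, and Proposition~\ref{alg} bounds the commutators without determining the quantum metrics that they define. Finally, the definition of $C_1$ uses only a graded ring, a graded module and inner products, all of which exist for quantum flag manifolds. It is natural to ask whether a braided version of Proposition~\ref{solve} holds there.

\end{document}
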